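\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Hir}{\mathbb F}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ol}{\mathcal O}
\newcommand{\Fo}{\textsf{Fol}(d)}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}

\title[Jouanolou's theorem on weighted projective planes]
{A Short Proof of Jouanolou's Theorem on Weighted Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short and elementary proof of Lizarbe's theorem that generic
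foliations of large degree on a weighted projective plane have no
invariant algebraic curve. It uses neither index theorems nor blow-ups,
and it replaces the original degree bound, which is cubic in the weights,
by a quadratic one. The same argument applies to Hirzebruch surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Jouanolou \cite{Jou} showed that a generic foliation of degree at least
two on $\Proj^2$ leaves no algebraic curve invariant. His theorem was
extended to $\Proj^n$ by Lins Neto and Soares \cite{LS}, to smooth
projective varieties by Coutinho and Pereira \cite{CP}, and to webs and
second order equations by Falla Luza \cite{Falla}. For $\Proj^2$ there
are further proofs by Pereira \cite{Per} and Coutinho \cite{Cou} and, in
odd degree, by Figueredo and Mendson \cite{FM}. The case of weighted
projective planes is due to Lizarbe \cite{Liz}. More recently, Lizarbe,
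Puchuri and Rosas \cite{LPR} used orbifold index formulas to exclude
invariant curves for foliations of large degree with a single
singularity, of algebraic multiplicity one. That hypothesis restricts the
degree modulo the weights, so their result does not cover all large
degrees.

Our purpose is to give a simpler proof of the main theorem of \cite{Liz},
which is the last assertion of the following statement. As in \cite{Liz},
a property holds for a \emph{generic} foliation if the foliations for
which it fails form a countable union of proper Zariski closed sets.

\begin{THM}\label{T:main}
Let $1\le l_0\le l_1\le l_2$ be pairwise coprime integers. If
\begin{equation}\label{E:bound}
d>\max\{\,l_1l_2,\ 2l_0l_1+l_2,\ l_0l_1+2l_2\,\},
\end{equation}
then a generic foliation on $\Proj(l_0,l_1,l_2)$ whose normal $\Q$-bundle
has degree $d$ has no invariant algebraic curve. In particular, this is
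true for every $d\ge l_0l_1l_2+l_0l_1+2l_2$.
\end{THM}

For $\Proj^2$ the bound reads $d\ge4$, so Jouanolou's theorem is reproved
along the way. The bound \eqref{E:bound} cannot be lowered when
$l_1\ge3$ and $l_2\ge3l_0$, see Remark \ref{R:sharp}.

The proof in \cite{Liz} follows the method of \cite{CP,Per}. It combines
the Camacho--Sad formula with the irreducibility of the universal singular
set over the smooth locus, and tests the outcome on a logarithmic
foliation from \cite{Per}. Curves through the three coordinate points
escape this argument. They are excluded by means of a second family of
examples, which is analysed by blowing up, in a dicritical and a
nondicritical case.

We need none of these steps. An invariant curve of a vector field $X$ is
given by an equation $X(F)=KF$, and $K$ is called the cofactor. We observe
that if all members of a vector space of vector fields have an invariant
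curve of a given degree, then curves can be chosen whose cofactors depend
\emph{linearly} on $X$ (Proposition \ref{P:linear}). A vector field
$M\,\partial/\partial x_i$ with $M$ independent of $x_i$ has no nonzero
cofactor, so adding such fields to $X$ does not change the chosen
cofactor. Evaluating at one point shows that this is impossible when $X$
is the Lotka--Volterra system. The singular points of the surface play no
role, and there are no cases to distinguish.

Several ideas are borrowed. Reducing the problem to one singularity
without algebraic separatrix is the strategy of \cite{CP,Per,Liz},
although our reduction is different, and the use of Sylvester's lemma to
produce monomial foliations is taken from \cite{Liz}. Multiplying the
conjugates of an invariant curve under a symmetry group or a Galois group
is a familiar device, see for instance \cite{MMNS,CM}. So is examining
the equation $X(F)=KF$ at a point where $X$ is radial \cite{MNS}. The
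Lotka--Volterra system and its transcendental first integral are
classical. What we have not seen elsewhere is Proposition \ref{P:linear}
and its use in Proposition \ref{P:criterion}.

With one more example, the argument also recovers the other two theorems
of \cite{Liz}. They concern the planes $\Proj^2_k=\Proj(1,1,k)$ and their
minimal resolutions, the Hirzebruch surfaces $\Hir_k$.

\begin{THM}[Lizarbe]\label{T:special}
Let $k\ge2$. For $d\ge2k+1$, a generic foliation of normal degree $d$ on
$\Proj^2_k$ has no invariant algebraic curve. For $d\le 2k$, every such
foliation has one.
\end{THM}

\begin{THM}[Lizarbe]\label{T:Hirzebruch}
Let $k\ge2$. For $b\ge3$ and $a\ge kb+2$, a generic foliation on $\Hir_k$
whose normal bundle has bidegree $(a,b)$ has no invariant algebraic
curve. For all other $(a,b)$, every such foliation has one.
\end{THM}

\subsection{Organization of the paper}
Section \ref{S:foliations} fixes the notation. The linearity of cofactors
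is proved in Section \ref{S:with}, and Theorems \ref{T:main} and
\ref{T:special} are deduced in Section \ref{S:without}. Section
\ref{S:Hirzebruch} treats Hirzebruch surfaces. The proof of Theorem
\ref{T:main} is complete at the end of \S\ref{S:proof}.

\section{Holomorphic foliations on $\Proj(l_0,l_1,l_2)$}\label{S:foliations}

\subsection{Forms and vector fields}
Give $x_i$ and $dx_i$ the degree $l_i$, and let
$S_n\subset\C[x_0,x_1,x_2]$ be the graded piece of degree $n$. We write
\[
\Proj=\Proj(l_0,l_1,l_2),\qquad
\partial_i=\frac{\partial}{\partial x_i},\qquad
R=\sum_i l_ix_i\partial_i,\qquad m=d-l_0-l_1-l_2 .
\]
Euler's formula says that $R(F)=nF$ for $F\in S_n$.

The space $H^0(\Proj,\Omega^{[1]}_\Proj(d))$ consists of the
quasi-homogeneous polynomial $1$-forms $\omega$ of degree $d$ with
$i_R\omega=0$, see \cite[\S2.1]{Dol}. Its projectivization $\Fo$ is the
space of \emph{foliations of normal degree $d$}, that is, with normal
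$\Q$-bundle $\Ol_\Proj(d)$.

Let $V$ be the space of vector fields $X=\sum B_i\partial_i$ with
$B_i\in S_{m+l_i}$. By the exactness of the Koszul complex, the linear map
\[
V\longrightarrow H^0(\Proj,\Omega^{[1]}_\Proj(d)),\qquad
X\longmapsto\omega_X=i_Xi_R\Omega,\qquad \Omega=dx_0\wedge dx_1\wedge dx_2,
\]
is surjective, with kernel $S_mR$. The form $\omega_X$ vanishes at a
point $q\in\C^3\setminus\{0\}$ if and only if $X(q)$ is a multiple of
$R(q)$.

\subsection{Invariant curves and cofactors}
Let $n\ge1$ and $0\ne F\in S_n$. The curve $\{F=0\}$ is \emph{invariant}
by $\omega$ if $F$ divides $\omega\wedge dF$. Equivalently, $\omega$
restricts to zero on the smooth part of each irreducible component. In
particular, a curve of zeros of $\omega$ counts as invariant.

Contracting the identity $dF\wedge\Omega=0$ with $R$ and then with $X$
gives
\[
\omega_X\wedge dF=nF\,i_X\Omega-X(F)\,i_R\Omega .
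\]
The coefficients of $i_R\Omega$ have no common factor. Hence $\{F=0\}$ is
invariant by $\omega_X$ if and only if
\[
X(F)=KF\qquad\text{for some }K\in S_m.
\]
We then call $F$ a \emph{Darboux polynomial} of $X$, with \emph{cofactor}
$K$. Our Darboux polynomials are thus nonconstant and quasi-homogeneous,
but they need not be irreducible or reduced. Put
\[
\Co_n=\{X\in V \mid X\text{ has a Darboux polynomial of degree }n\}.
\]

\begin{lemma}\label{L:closed}
The set $\Co_n$ is Zariski closed in $V$, and the corresponding set of
foliations $\Co_n(d)$ is Zariski closed in $\Fo$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_s$ be a basis of $S_m$. A nonzero $F\in S_n$ is a
Darboux polynomial of $X$ exactly when $X(F),e_1F,\dots,e_sF$ are
linearly dependent. This is a closed condition on
$(X,[F])\in V\times\Proj(S_n)$, and the projection to $V$ is a closed
map. Since $\Co_n$ is a cone stable under translation by $S_mR$, it
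defines a closed subset of $\Proj(V/S_mR)=\Fo$.
\end{proof}

\section{Linear families of foliations with algebraic leaves}\label{S:with}

\begin{prop}\label{P:linear}
Let $W\subset V$ be a vector subspace contained in $\Co_n$. Then there
are an integer $N\ge1$ and a linear map $W\to S_m$, $X\mapsto K_X$, such
that every $X\in W$ has a Darboux polynomial of degree $N$ with cofactor
$K_X$.
\end{prop}

\begin{proof}
Let $X_1,\dots,X_r$ be a basis of $W$, let $t=(t_1,\dots,t_r)$ be the
corresponding coordinates, and put $D=\sum t_jX_j$. By hypothesis, the
algebraic set
\[
\{(X,G,H)\in W\times(S_n\setminus\{0\})\times S_m \mid X(G)=HG\}
\]
projects onto $W$. Its generic fibre is therefore nonempty, and by the
Nullstellensatz it has a point over a finite extension $L$ of $\C(t)$,
which we may take to be Galois. In other words, $D(G)=HG$ for some
quasi-homogeneous $G,H\in L[x]$ of degrees $n$ and $m$, with $G\ne0$.

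The group $\Gal(L/\C(t))$ acts on $L[x]$ through the coefficients and
commutes with $D$. So $F=\prod_\sigma\sigma(G)$ and
$K=\sum_\sigma\sigma(H)$ belong to $\C(t)[x]$ and satisfy
\begin{equation}\label{E:universal}
D(F)=KF .
\end{equation}
Let $N$ be the degree of $F$. After multiplying $F$ by an element of
$\C(t)^*$, we may assume that its coefficients lie in $\C[t]$ and have no
common factor. Then $D(F)\in\C[t][x]$, and Gauss's lemma gives
$K\in\C[t][x]$.

The operator $D$ is homogeneous of degree one in $t$. Comparing the terms
of highest degree in $t$ in \eqref{E:universal}, we see that $K$ has no
term of degree greater than one in $t$. Comparing those of lowest degree,
we see that it has no term of degree zero in $t$. Thus $K=\sum t_jK_j$
with $K_j\in S_m$, and this is the required linear map. Indeed,
$D-K\colon S_N\to S_{N+m}$ is given by a matrix with entries in $\C[t]$,
which has a nonzero kernel over $\C(t)$ by \eqref{E:universal}. Rank does
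not increase under specialization, so it has a nonzero kernel for every
$t\in\C^r$.
\end{proof}

\begin{example}
Take $\Proj=\Proj^2$, $m=0$ and $W=V$. Each $X\in W$ acts on $S_1$, and an
eigenvector is a Darboux polynomial whose cofactor is the eigenvalue. An
eigenvalue is not a linear function of $X$. The proof above replaces it
by the trace.
\end{example}

\section{Foliations without algebraic leaves on $\Proj$}\label{S:without}

Let $p=(1,1,1)$; we use the same letter for its image in $\Proj$. The
bound \eqref{E:bound} is needed only to find some monomials, by means of
the following classical fact.

\begin{lemma}[Sylvester]\label{L:Sylvester}
Let $a,b$ be coprime positive integers. Every integer $e>ab-a-b$ can be
written as $ia+jb$ with integers $i,j\ge0$.
\end{lemma}

\begin{proof}
Choose $0\le i<b$ with $ia\equiv e \pmod b$. Then $e-ia$ is a multiple of
$b$ greater than $-b$.
\end{proof}

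\subsection{A criterion}
Suppose that $d>l_1l_2$. If $\{i,j,h\}=\{0,1,2\}$, then
\[
m+l_i=d-l_j-l_h>l_jl_h-l_j-l_h .
\]
By Lemma \ref{L:Sylvester} there is a monomial $M_i\in S_{m+l_i}$ that
does not involve $x_i$. Fix such monomials and put
$Q_i=M_i\partial_i\in V$.

\begin{prop}\label{P:criterion}
Let $d>l_1l_2$. Let $P\in V$ be such that $\omega_P$ vanishes at $p$ and
has no invariant algebraic curve through $p$. Then the space $W$ spanned
by $P,Q_0,Q_1,Q_2$ is not contained in any $\Co_n$.
\end{prop}

\begin{proof}
Suppose that $W\subset\Co_n$, and take $N$ and $X\mapsto K_X$ from
Proposition \ref{P:linear}. Since $Q_i$ lowers the degree in $x_i$, an
equation $Q_i(F)=KF$ with $F\ne0$ forces $K=0$. Hence $K_{Q_i}=0$.

Put $Q=l_0Q_0+l_1Q_1+l_2Q_2$. By linearity, $K_{P+sQ}=K_P$ for all
$s\in\C$. So for each $s$ there is an $F_s$ in the unit sphere of $S_N$,
for some fixed norm, such that
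\begin{equation}\label{E:pencil}
(P+sQ)(F_s)=K_PF_s .
\end{equation}
Now $Q(p)=R(p)$, and $P(p)=cR(p)$ for some $c\in\C$ because
$\omega_P(p)=0$. Evaluating \eqref{E:pencil} at $p$ and using Euler's
formula, we get
\[
(c+s)N\,F_s(p)=K_P(p)\,F_s(p).
\]
Therefore $F_s(p)=0$ for all $s$ with at most one exception. Choose a
sequence $s_\nu\to0$ that avoids the exception and such that $F_{s_\nu}$
converges. The limit $F$ is nonzero and satisfies $P(F)=K_PF$ and
$F(p)=0$. This contradicts the hypothesis on $P$.
\end{proof}

\subsection{A singularity without algebraic separatrix}

\begin{lemma}\label{L:exp}
Let $f\ne0$ and $g$ be rational functions on an irreducible projective
curve. If $dg=df/f$, then $f$ and $g$ are constant.
\end{lemma}

\begin{proof}
On the normalization, $df/f$ has at most simple poles, whereas a pole of
$g$ would be a multiple pole of $dg$. So $g$ has no poles and is
constant. Then $df=0$.
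\end{proof}

We apply the lemma to a monomial pull-back of the Lotka--Volterra system
$\dot u=u(1-v)$, $\dot v=v(u-1)$.

\begin{prop}\label{P:LV}
If $d>2l_0l_1+l_2$ and $d>l_0l_1+2l_2$, then there is a nonzero
$\omega\in H^0(\Proj,\Omega^{[1]}_\Proj(d))$ that vanishes at $p$ and has
no invariant algebraic curve through $p$.
\end{prop}

\begin{proof}
The two inequalities say that $m-l_0l_1$ and $m-l_2$ exceed
$l_0l_1-l_0-l_1$. By Lemma \ref{L:Sylvester} there are monomials $A$ and
$B$ in $x_0,x_1$ of degrees $m-l_0l_1$ and $m-l_2$ respectively. Put
\[
M=x_1^{l_0}A,\qquad u=\frac{x_0^{l_1}}{x_1^{l_0}},\qquad v=\frac{x_2B}{M}.
\]
Then $M$, $Mu$ and $Mv$ are monomials of degree $m$, and $u,v$ are
rational functions on $\Proj$. Hence
\begin{align*}
\omega&=x_0x_1x_2M\left((u-1)\frac{du}{u}+(v-1)\frac{dv}{v}\right)\\
&=x_0x_1x_2M\left(d(u+v)-\frac{d(uv)}{uv}\right)
\end{align*}
is a nonzero polynomial $1$-form of degree $d$ with $i_R\omega=0$. It
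vanishes at $p$, where $u=v=1$.

Let $C$ be an irreducible invariant curve through $p$. No $x_i$ vanishes
identically on $C$, so $d(u+v)=d(uv)/uv$ on $C$. By Lemma \ref{L:exp} the
functions $u+v$ and $uv$ are constant on $C$. Then so are $u$ and $v$,
and thus $u=v=1$ on $C$.

But $p$ is the only point of $\Proj\setminus\{x_0x_1x_2=0\}$ where
$u=v=1$. Indeed, as $l_0$ and $l_1$ are coprime, $u=1$ means that
$(x_0,x_1)=(\tau^{l_0},\tau^{l_1})$ for some $\tau\in\C^*$. We may then
rescale to $x_0=x_1=1$, and $v=1$ becomes $x_2=1$. So $C$ does not exist.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}
Assume \eqref{E:bound}, and write the form of Proposition \ref{P:LV} as
$\omega_P$ with $P\in V$. By Proposition \ref{P:criterion} we have
$\Co_n\ne V$ for every $n$. So, by Lemma \ref{L:closed}, each $\Co_n(d)$
is a proper closed subset of $\Fo$. The foliations without invariant
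algebraic curves form the complement of $\bigcup_{n\ge1}\Co_n(d)$, which
is dense by Baire's theorem. Finally, $l_0l_1l_2+l_0l_1+2l_2$ is strictly
larger than each of the three numbers in \eqref{E:bound}, which gives the
last assertion. \qed

\begin{remark}\label{R:sharp}
If $d=l_1l_2$, then $\{x_0=0\}$ is invariant by every foliation. In fact
$X(x_0)$ has degree $l_1l_2-l_1-l_2$. No monomial $x_1^ix_2^j$ has this
degree, since $(i+1)l_1+(j+1)l_2=l_1l_2$ would make $i+1$ a positive
multiple of $l_2$ smaller than $l_2$. So $x_0$ divides $X(x_0)$. Thus
\eqref{E:bound} is optimal whenever the maximum equals $l_1l_2$, as it
does for $l_1\ge3$ and $l_2\ge3l_0$.
\end{remark}

\subsection{Proof of Theorem \ref{T:special}}\label{S:special}
On $\Proj^2_k$ we use the affine coordinates $u=x_0/x_1$ and
$v=x_2/x_1^k$. Put $g=v+(u-1)^2$ and
\begin{equation}\label{E:eta}
\eta=v\left(dg-\frac{dv}{v}\right)=(v-1)\,dv+2v(u-1)\,du .
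\end{equation}
The two summands on the right have denominators $x_1^{2k+1}$ and
$x_1^{k+3}$, and $k+3\le2k+1$. So for $d\ge2k+1$ we have
$x_1^d\eta=\omega_P$ for some $P\in V$. This form vanishes at $p$. On an
irreducible invariant curve through $p$, Lemma \ref{L:exp} would give
$v=g=1$ and hence $u=1$, which is absurd. Since $d>k=l_1l_2$,
Proposition \ref{P:criterion} applies, and we conclude as in
\S\ref{S:proof}.

Now let $d\le2k$ and $X=\sum B_i\partial_i\in V$. Then $B_0$ and $B_1$
have degree $d-k-1<k$, so they involve only $x_0$ and $x_1$. The binary
form $x_1B_0-x_0B_1$ is zero or has positive degree, so it vanishes at
some $(\alpha,\beta)\ne(0,0)$. Put $\ell=\beta x_0-\alpha x_1$. The binary
form $X(\ell)=\beta B_0-\alpha B_1$ vanishes at $(\alpha,\beta)$ and is
therefore divisible by $\ell$. So $\{\ell=0\}$ is invariant. \qed

\section{Holomorphic foliations on Hirzebruch surfaces}\label{S:Hirzebruch}

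Let $E$ be the exceptional curve of $\Hir_k\to\Proj^2_k$, and let $\Phi$
be the fibre of the ruling that maps onto $\{x_1=0\}$. Thus $E^2=-k$,
$E\cdot\Phi=1$ and $\Phi^2=0$. Foliations with normal bundle of bidegree
$(a,b)$ are the points of the projectivization of
\[
U=H^0\bigl(\Hir_k,\Omega^1_{\Hir_k}(a\Phi+bE)\bigr).
\]
We regard the elements of $U$ as polynomial $1$-forms in the coordinates
$u,v$ of \S\ref{S:special}, with poles of order at most $a$ along $\Phi$
and at most $b$ along $E$. At general points of $\Phi$ and of $E$, local
coordinates are $(1/u,v/u^k)$ and $(u,1/v)$ respectively. Multiplication
by $x_1^a$ embeds $U$ linearly in $H^0(\Proj^2_k,\Omega^{[1]}(a))$, and
invariant curves other than $E$ correspond to invariant curves on
$\Proj^2_k$.

\subsection{Proof of Theorem \ref{T:Hirzebruch}}
Let $b\ge3$ and $a\ge kb+2$. Take $d=a$, the vector field $P$ of
\S\ref{S:special}, and the monomials $M_0=x_1^{m+1}$, $M_1=x_0^{m+1}$,
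$M_2=x_1^{m+k}$. Up to sign, the forms $x_1^{-a}\omega_X$ for
$X=P,Q_0,Q_1,Q_2$ are
\[
\eta,\qquad dv,\qquad u^{m+1}(u\,dv-kv\,du),\qquad du,
\]
with $\eta$ as in \eqref{E:eta}. They have poles of order at most $a$
along $\Phi$ and at most $3$ along $E$, so they belong to $U$. By
Proposition \ref{P:criterion}, each $\Co_n(a)$ meets $\Proj(U)$ in a
proper closed subset. The invariance of $E$ is a linear condition on $U$,
and it fails for $v^b\,du\in U$. This proves the first assertion.

For the second, let $\theta\in U$. Its restriction to $E$ is a section of
a line bundle of degree $a-kb-2$, so $E$ is invariant if $a<kb+2$.
Suppose then that $a\ge kb+2$ and $b\le2$. Restricting $\theta$ to the
fibres gives a section of
\[
\Omega^1_{\Hir_k/\Proj^1}(a\Phi+bE)=\Ol_{\Hir_k}\bigl((a-k)\Phi+(b-2)E\bigr).
\]
If $b<2$, this bundle has negative degree on the fibres. If $b=2$, it is
the pull-back of $\Ol_{\Proj^1}(a-k)$, with $a-k>0$. In both cases the
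section vanishes on some fibre, and that fibre is invariant. \qed

\begin{thebibliography}{99}

\bibitem{Cou}
S.~C. Coutinho,
\emph{A constructive proof of the density of algebraic Pfaff equations
without algebraic solutions},
Ann. Inst. Fourier \textbf{57} (2007), 1611--1621.

\bibitem{CM}
S.~C. Coutinho and L.~Menasch\'e Schechter,
\emph{Algebraic solutions of holomorphic foliations: an algorithmic
approach},
J. Symbolic Comput. \textbf{41} (2006), 603--618.

\bibitem{CP}
S.~C. Coutinho and J.~V. Pereira,
\emph{On the density of algebraic foliations without algebraic invariant
sets},
J. Reine Angew. Math. \textbf{594} (2006), 117--135.

\bibitem{Dol}
I.~Dolgachev,
\emph{Weighted projective varieties},
in: Group Actions and Vector Fields, Lecture Notes in Math. \textbf{956},
Springer, 1982, 34--71.

\bibitem{Falla}
M.~Falla Luza,
\emph{On the density of second order differential equations without
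algebraic solutions on $\Proj^2$},
arXiv:1002.4166.

\bibitem{FM}
J.~P. Figueredo and W.~Mendson,
\emph{Non-algebraicity of foliations via reduction modulo $2$},
arXiv:2507.07277.

\bibitem{Jou}
J.-P. Jouanolou,
\emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Math. \textbf{708}, Springer, 1979.

\bibitem{LS}
A.~Lins Neto and M.~G. Soares,
\emph{Algebraic solutions of one-dimensional foliations},
J. Differential Geom. \textbf{43} (1996), 652--673.

\bibitem{Liz}
R.~Lizarbe,
\emph{On the density of foliations without algebraic solutions on
weighted projective planes},
arXiv:2106.12494.

\bibitem{LPR}
R.~Lizarbe, L.~Puchuri and R.~Rosas,
\emph{Holomorphic foliations with a single singularity on orbifold
projective surfaces},
arXiv:2611.31111.

\bibitem{MMNS}
A.~J. Maciejewski, J.~Moulin Ollagnier, A.~Nowicki and J.-M. Strelcyn,
\emph{Around Jouanolou non-integrability theorem},
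Indag. Math. (N.S.) \textbf{11} (2000), 239--254.

\bibitem{MNS}
J.~Moulin Ollagnier, A.~Nowicki and J.-M. Strelcyn,
\emph{On the non-existence of constants of derivations: the proof of a
theorem of Jouanolou and its development},
Bull. Sci. Math. \textbf{119} (1995), 195--233.

\bibitem{Per}
J.~V. Pereira,
\emph{Sobre a densidade de folhea\c{c}\~oes sem solu\c{c}\~oes
alg\'ebricas},
Rev. Semin. Iberoam. Mat. \textbf{3} (2007).

\end{thebibliography}

\end{document}
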